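\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bPi}{\mathbf{\Pi}}

\title{The Combinatorial Formula for Affine Hall-Littlewood Functions via Paths on a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feigin and Makhlin expressed the Hall-Littlewood functions of $\widehat{\mathfrak{sl}}_n$ as sums over periodic Gelfand-Tsetlin patterns. We give a short self-contained proof of their formula for all integral dominant weights of positive level.

The patterns are drawn as lattice paths on a cylinder. To each position of the paths we attach a modification of the Weyl group sum that defines the Hall-Littlewood function. One partial fraction identity shows that these sums obey the same recursion as the paths, and the formula follows by comparing the two ends of the cylinder.
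\end{abstract}

\tableofcontents

\section{Introduction}

Let us first recall the functions in question. Denote by $\Phi^+$ the set of positive roots of $\widehat{\mathfrak{sl}}_n$, $n\ge2$, by $m_\alpha$ the root multiplicities and by $W$ the Weyl group. An integral dominant weight $\lambda$ has the Hall-Littlewood function
\begin{equation}\label{def}
P_\lambda=\frac1{W_\lambda(t)}\sum_{w\in W}w\left(e^\lambda\prod_{\alpha\in\Phi^+}\left(\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\right)^{m_\alpha}\right),
\end{equation}
where $W_\lambda(t)$ is the length generating function of the stabilizer of $\lambda$. Every fraction is expanded in the exponentials of negative roots, so that $e^{-\lambda}P_\lambda$ is a power series in $e^{-\alpha_0},\ldots,e^{-\alpha_{n-1}}$, the $\alpha_i$ being the simple roots. At $t=0$ we get the character of the irreducible module $L_\lambda$.

In finite type $A$, Macdonald's branching rule~\cite{mac} turns the analogue of~(\ref{def}) into a sum over Gelfand-Tsetlin patterns. Feigin and Makhlin~\cite{fm} found the affine counterpart of this formula, Theorem~\ref{main} below. Their sum runs over certain sequences which label a monomial basis of $L_\lambda$ (see~\cite{primc,fjlmm1,fjlmm2}), and each sequence is converted into a pattern filling the whole plane.

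The proof in~\cite{fm}, the only earlier one that we know of, is polyhedral. It establishes a weighted Brion theorem and extends it to an infinite-dimensional polyhedron. It then shows that most vertices contribute zero, by an induction over generalized Gelfand-Tsetlin polyhedra. The remaining vertices are matched with $W$ using~\cite{fjlmm2,makh}, and singular weights are reached by a study of degenerations.

Our proof needs none of these steps and does not distinguish singular weights from regular ones. Here is the idea. A pattern is a family of paths running along a cylinder. Cut the cylinder across and record where the paths meet the cut. To this record we attach a series $\Psi$, obtained from~(\ref{def}) by replacing $e^\lambda$ with a product of explicit functions, one for each path. When the cut is pushed through a vertex, $\Psi$ splits into two terms, one for each way of continuing the paths, and the coefficients are the local weights of the Feigin-Makhlin formula. At one end of the cylinder $\Psi$ tends to $P_\lambda$. At the other end at most one term of the sum over $W$ survives, and its infinite products cancel. We thus start from the sum over $W$ and never have to recognize it among other contributions.

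Several ingredients are borrowed. The path model is the deformed boson model, whose relation to Hall-Littlewood polynomials is developed in~\cite{tsi,bor,wz} and, with periodic boundary conditions, in~\cite{korff}. Symmetrized products of one-particle functions come from the Bethe ansatz. Summing them over a lattice of shifts in order to solve a difference equation is the method of Jackson integrals for the quantum Knizhnik-Zamolodchikov equation~\cite{resh,matsuo,tv}, and $\Psi$ is modeled on those integrals. For $t=0$ a recursion was already the starting point of~\cite{fjlmm1}, where it is solved by canceling unwanted terms in pairs. What we add is a choice of one-particle functions for which the sum~(\ref{def}) itself solves the recursion, together with its evaluation at the two ends. No result of these papers is used. We only rely on textbook facts about the root system and its Weyl group~\cite{kac,bb}, recalled in Section~\ref{gauss}.

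The text has two parts. In Part~\ref{part1} we state the formula, rewrite both of its sides, introduce $\Psi$ and formulate its two properties. In Part~\ref{part2} we prove these properties and deduce the formula.

\part{The Formula and the Plan of the Proof}\label{part1}

\section{Sequences and Their Weights}

Fix an integral dominant weight $\lambda$ with coordinates $a_b=\langle\lambda,\alpha_b^\vee\rangle$ not all zero, so that its level $k=a_0+\ldots+a_{n-1}$ is positive. Extend $\alpha_b$ and $a_b$ to all $b\in\Z$ with period $n$, and let $\delta=\alpha_0+\ldots+\alpha_{n-1}$. Define $\gamma_b$ and $\nu_b$ by
$$\gamma_0=0,\quad\gamma_b-\gamma_{b-1}=\alpha_b,\qquad\nu_0=0,\quad\nu_b-\nu_{b-1}=a_b.$$
Then $\gamma_{b+n}=\gamma_b+\delta$ and $\nu_{b+n}=\nu_b+k$. Let $(\beta_l)_{l\in\Z}$ list in order the $\gamma_b$ with $n\nmid b$:
$$\beta_l=\gamma_l\ \text{ for }1\le l\le n-1,\qquad\beta_{l+n-1}=\beta_l+\delta.$$

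The set $\bPi_\lambda$ consists of the sequences $A=(A_l)_{l\in\Z}$ of nonnegative integers in which every $n$ consecutive terms add up to at most $k$, with $A_l=a_l$ for $l\ll0$ and $A_l=0$ for $l\gg0$. One of them is the sequence $T$ with $T_l=a_l$ for $l\le0$ and $T_l=0$ for $l>0$. The weight of $A$ is
\begin{equation}\label{mu}
\mu_A=\lambda-\sum_{l\in\Z}(A_l-T_l)\beta_l.
\end{equation}
We will mostly use the partial sums $S_l$, defined by $S_l-S_{l-1}=A_l$ and $S_l=\nu_l$ for $l\ll0$. The inequalities on $A$ become
\begin{equation}\label{ineq}
S_{l-1}\le S_l\le S_{l-n}+k.
\end{equation}
For $l\gg0$ the $S_l$ have a common value $S_\infty$.

\begin{proposition}\label{finite}
Each $\lambda-\mu_A$ is a sum of positive roots, and for any $M$ only finitely many $A\in\bPi_\lambda$ have $\lambda-\mu_A$ of height at most $M$.
\end{proposition}
\begin{proof}
Put $d_l=\nu_l-S_l$. By~(\ref{ineq}) we have $d_l\ge d_{l-n}$, hence $d_l\ge0$. Summation by parts gives
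$$\lambda-\mu_A=\sum_{l<0}d_l(\beta_{l+1}-\beta_l)+d_0\alpha_0+\sum_{l>0}A_l\beta_l,$$
and all the roots on the right are positive. If the height is at most $M$, then $d_l=0$ for $l\le-nM$ and $A_l=0$ for $l>M$. The other terms of $A$ lie in $[0,k]$.
\end{proof}

{\bf Remark.} In~\cite{fm} the monomial $e^{\mu_A-\lambda}$ is the product of the $(A_l-T_l)$-th powers of $z_{l\bmod(n-1)}q^{\lceil l/(n-1)\rceil}$, with $q=e^{-\delta}$ and remainders taken in $[1,n-1]$. This is~(\ref{mu}) with $z_i=e^{\delta-\gamma_i}$. The root $\delta-\gamma_i$ is the sum of the first $n-i$ terms of $\alpha_0,\alpha_{n-1},\alpha_{n-2},\ldots$, and the identification $z_i=e^{\gamma_i}$ made in~\cite{fm} has to be read up to this relabeling. Indeed, taken literally for the fundamental weight with $a_0=1$, it would assign to $T$ with $T_0$ replaced by zero the weight $\lambda-\gamma_{n-1}$, which does not occur in $L_\lambda$.

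\section{The Main Result}

The plane-filling Gelfand-Tsetlin pattern of $A\in\bPi_\lambda$ is the array
$$s_{i,j}=S_{in+j(n-1)}-k(i+j),\qquad i,j\in\Z.$$
It satisfies $s_{i-1,j}\ge s_{i,j}\ge s_{i-1,j+1}$ and $s_{i-n+1,j+n}=s_{i,j}-k$. Let $m_i(v)$ be the number of times the integer $v$ occurs in the row $s_{i,*}$. This number is invariant under the shift
$$\tau:(i,v)\mapsto(i+n-1,v+k).$$
Following~\cite{fm}, put
$$p(A)=\prod\left(1-t^{m_i(v)}\right),$$
with one factor for each $\tau$-orbit of pairs $(i,v)$ such that $m_i(v)=m_{i-1}(v)+1$. We will see in the next section that the product is finite.

\begin{theorem}[Feigin and Makhlin]\label{main}
For every integral dominant $\widehat{\mathfrak{sl}}_n$-weight $\lambda$ of positive level,
$$P_\lambda=\sum_{A\in\bPi_\lambda}p(A)e^{\mu_A}.$$
\end{theorem}

\section{Patterns as Paths}\label{paths}

Consider the square grid with vertices $(i,v)$, where the row number $i$ grows downward and the column number $v$ grows to the right. We direct the edges down and to the left and name them after their initial vertices. The quotient of the grid by $\tau$ is our cylinder.

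\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(100,30)
\put(50,29){\vector(0,-1){13}}
\put(50,15){\vector(0,-1){14}}
\put(72,15){\vector(-1,0){21}}
\put(50,15){\vector(-1,0){22}}
\put(50,15){\circle*{1.2}}
\put(52,25){$V(i-1,v)$}
\put(52,3){$V(i,v)$}
\put(74,14){$H(i,v+1)$}
\put(14,14){$H(i,v)$}
\put(40,17){$(i,v)$}
\end{picture}
\end{center}

A \emph{configuration} is an integer array $(r_{i,b})_{i,b\in\Z}$ with
$$r_{i,b}\le r_{i-1,b}\le r_{i,b+1},\qquad r_{i+n-1,b+n}=r_{i,b}+k.$$
We draw it as a family of directed paths labeled by $b\in\Z$. Path $b$ enters row $i$ in column $r_{i-1,b}$, moves left to column $r_{i,b}$ and then goes down. The inequalities say exactly that the paths keep their order and never share a horizontal edge. Thus at each vertex either all the paths present go down, or the one with the smallest label goes left and the others go down. The equality says that $\tau$ takes path $b$ to path $b+n$.

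Modulo $(i,b)\sim(i+n-1,b+n)$, the pair $(i,b)$ is equivalent to exactly one pair $(l,l)$, namely the one with $l=in-b(n-1)$. Hence the formulas
\begin{equation}\label{rS}
r_{i,b}=S_{in-b(n-1)}+k(b-i),\qquad S_l=r_{l,l}
\end{equation}
identify configurations with integer sequences satisfying~(\ref{ineq}). For $A\in\bPi_\lambda$ we simply have $r_{i,b}=s_{i,-b}$.

Each row consists of \emph{segments} traversed by the paths, alternating with \emph{gaps} of empty edges. Either may be void, and together they exhaust the row because $r_{i,b+n}\ge r_{i,b}+k$. We give the segment of path $b$ in row $i$, and the gap to its left, the index $l=in-b(n-1)$. Modulo $\tau$,
\begin{equation}\label{gaps}
\begin{aligned}
&\text{segment $l$ consists of the }H(l,v)\text{ with }S_l<v\le S_{l-n}+k,\\
&\text{gap $l$ consists of the }H(l,v)\text{ with }S_{l-1}<v\le S_l,
\end{aligned}
\end{equation}
and every $\tau$-orbit of horizontal edges appears in this list exactly once.

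\begin{proposition}\label{bij}
Formulas~(\ref{rS}) identify $\bPi_\lambda$ with the set of configurations having the following properties.
\begin{enumerate}[label=\alph*)]
\item Path $b$ starts in column $\nu_b$, that is, $r_{i,b}=\nu_b$ for $i\ll0$.
\item In each row the edges far to the right are empty and the edges far to the left are occupied.
\end{enumerate}
The polynomial $p(A)$ is the product of the factors $1-t^m$ over the $\tau$-orbits of vertices with occupied right edge and empty left edge, $m$ being the number of paths through the vertex.
\end{proposition}
\begin{proof}
There are $n-1$ rows modulo $\tau$, so b) means that segment $l$ is void for $l\ll0$ and gap $l$ is void for $l\gg0$. In other words, $S_l-\nu_l$ is $n$-periodic for $l\ll0$ and $A_l=0$ for $l\gg0$. Since $r_{i,b}-\nu_b=S_l-\nu_l$ for $l=in-b(n-1)$, property a) then means that the periodic sequence is zero.

The edge $V(i,v)$ carries $m_i(v)$ paths, so $m_i(v)=m_{i-1}(v)+1$ exactly at the vertices described. By b) they form finitely many orbits.
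\end{proof}

\section{The Sum over the Weyl Group}\label{gauss}

It is convenient to have a single variable. Choose a real linear function $h$ on the span of the roots such that $h(\delta)=1$ and the $n$ numbers $h(\alpha_b)$ are positive and linearly independent over $\mathbb Q$. Substitute $e^{-\alpha}=q^{h(\alpha)}$. This embeds the power series in the $e^{-\alpha_b}$ into the field of series $\sum_{r\in\mathbb R}c_rq^r$ with $c_r\in\mathbb Q(t)$ and finitely many terms below any given exponent. By Proposition~\ref{finite} it suffices to prove Theorem~\ref{main}, divided by $e^\lambda$, in this field.

The \emph{order} of a series is its least exponent, and $O(q^r)$ denotes a series of order at least $r$. A sequence tends to zero if the orders tend to infinity. Any family of terms tending to zero can be summed, in any order. Put
$$\rho(r)=\frac{1-q^r}{1-tq^r},\qquad\zeta(r)=\frac1{\rho(r)}\quad(r\ne0).$$
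We have $\rho(0)=0$. For $r\neq0$ both series have order zero, and for $r>0$ both are $1+O(q^r)$. Put also
$$\xi_b=h(\gamma_b),\qquad x_l=h(\beta_l).$$
Thus $0<x_1<\ldots<x_{n-1}<1$ and $x_{l+n-1}=x_l+1$, and the increasing sequence $(\xi_b)$ consists of the integers and the $x_l$.

We recall the standard description of $W$ and $\Phi^+$ (\cite[Chapters 3, 6, 7]{kac}, \cite[Section 8.3]{bb}). Call any $n$ consecutive integers a \emph{window}. The group $W$ consists of the permutations of $\Z$ with $w(b+n)=w(b)+n$ for which the sum of $w(b)-b$ over a window is zero. The reflection in $\alpha_b$ exchanges $b-1$ and $b$, and $w(\gamma_c-\gamma_b)=\gamma_{w(c)}-\gamma_{w(b)}$. The differences $\gamma_c-\gamma_b$ with $c$ in a window and $b<c$ list each positive real root once and each positive multiple of $\delta$ exactly $n$ times, whereas the multiplicity of the latter is $n-1$. The stabilizer of $\lambda$ is generated by the reflections in the $\alpha_b$ with $a_b=0$, so that
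\begin{equation}\label{stab}
W_\lambda(t)=\prod_{v=1}^k\bigl[\#\{b:\nu_b=v\}\bigr]!,\qquad\text{where }[m]!=\prod_{j=1}^m\frac{1-t^j}{1-t}.
\end{equation}

We encode $w\in W$ by the sequence $\eta_b=\xi_{w(b)}$. The resulting set $\mathcal O$ consists of all rearrangements $\eta$ of $\xi$ with $\eta_{b+n}=\eta_b+1$ which have the same sum over a window as $\xi$. The image under $w$ of the product over $\Phi^+$ in~(\ref{def}) is the following series of order zero:
\begin{equation}\label{Delta}
\Delta(\eta)=\prod_{m\ge1}\rho(m)\cdot\prod_{c=1}^n\prod_{b<c}\zeta(\eta_c-\eta_b).
\end{equation}
To express $e^{w\lambda}$ we use the function
$$E(v,y)=\frac{(v-ky)^2}{2k}.$$
Note that $E(v+k,y+1)=E(v,y)$, so the range $1,\ldots,n$ in~(\ref{Delta}) and in~(\ref{Pgauss}) below may be replaced with any window. Let $E_0=\sum_{b=0}^{n-1}E(\nu_b,\xi_b)$.

\begin{proposition}
We have
\begin{equation}\label{Pgauss}
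q^{E_0}e^{-\lambda}P_\lambda=\frac1{W_\lambda(t)}\sum_{\eta\in\mathcal O}\Delta(\eta)\prod_{b=1}^nq^{E(\nu_b,\eta_b)}.
\end{equation}
\end{proposition}
\begin{proof}
We need $E_0+h(\lambda-w\lambda)=\sum_{b=1}^nE(\nu_b,\eta_b)$. This holds for $w=1$. Multiplying $w$ on the right by the reflection in $\alpha_b$ exchanges $\eta_{b-1}$ and $\eta_b$ and adds $a_b(\eta_b-\eta_{b-1})$ to both sides.
\end{proof}

\section{Cuts, States and Their Series}\label{states}

For $u\in\Z$ let $C_u$ be the doubly infinite ordered list of edges made of the \emph{block}
$$V(0,u-k),\ldots,V(0,u-1),\ H(1,u),\ldots,H(n-1,u)$$
and its successive translates by the powers of $\tau$. These are the edges crossed by a staircase going around the cylinder. The vertices lying before $C_u$ are the $(i,v)$ with $1\le i\le n-1$, $v\ge u$ and their translates.

If $V(i-1,v),H(i,v+1)$ are consecutive in a list, we can \emph{push} it through $(i,v)$ by replacing them with $H(i,v),V(i,v)$ and doing the same for all their translates. Pushing $C_u$ through $(1,u-1),\ldots,(n-1,u-1)$ in turn produces $C_{u-1}$. The $C_u$ and the intermediate lists are called \emph{cuts}.

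A \emph{state} records where the paths cross a cut. It is a sequence $\sigma=(\sigma_b)_{b\in\Z}$ of edges of the cut which is weakly increasing in the order of the list, satisfies $\sigma_{b+n}=\tau\sigma_b$ and repeats no horizontal edge. Let $[\sigma]!$ be the product of the $[m]!$ over the $\tau$-orbits of edges of the cut, where $m$ is the number of labels on an edge.

Now comes the main definition. Put $g_i(y)=\prod_{j\le i}\rho(y-x_j)$ and attach a function of $y\in\mathbb R$ to every edge:
$$f_{V(i,v)}(y)=q^{E(v,y)}g_i(y),\qquad f_{H(i,v)}(y)=q^{E(v,y)}\bigl(g_{i-1}(y)-g_i(y)\bigr).$$
Both are $O(q^{E(v,y)})$, and $f_{\tau e}(y+1)=f_e(y)$ for each edge $e$. The series of a state is
\begin{equation}\label{Psi}
\Psi(\sigma)=\frac1{[\sigma]!}\sum_{\eta\in\mathcal O}\Delta(\eta)\prod_{b=1}^nf_{\sigma_b}(\eta_b).
\end{equation}
Again any window may be used. The sum converges because $E(v,y)\ge0$ and $E(v,y)\to\infty$ as $|y|\to\infty$.

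The first property of $\Psi$ describes a push through $(i,v)$. Let $B$ be the set of labels on the two edges entering this vertex and let $m=|B|$. If $m=0$, the state and its series do not change. Otherwise the paths can be continued in two ways. In the state $\sigma^\downarrow$ all of $B$ is on $V(i,v)$. In the state $\sigma^\leftarrow$ the smallest label of $B$ is on $H(i,v)$ and the others are on $V(i,v)$. To the edge $H(i,v)$ we assign the $\tau$-invariant number
$$\varepsilon(i,v)=E(v,x_i)-E(v-1,x_i).$$

\begin{theorem}\label{local}
For $m\ge1$ we have
$$\Psi(\sigma)=\begin{cases}
\Psi(\sigma^\downarrow)+\Psi(\sigma^\leftarrow)&\text{if $H(i,v+1)$ is empty,}\\[2pt]
q^{\varepsilon(i,v+1)}\bigl((1-t^m)\Psi(\sigma^\downarrow)+\Psi(\sigma^\leftarrow)\bigr)&\text{if it is occupied.}
\end{cases}$$
\end{theorem}

The factor $1-t^m$ appears exactly where Proposition~\ref{bij} places it. The second property describes $\Psi$ at the two ends of the cylinder. For $N\ge1$ let $\sigma^N$ be the state on $C_N$ in which each label $b$ is on the vertical edge in column $\nu_b$. Call a state on $C_{-N}$ \emph{full} if all horizontal edges of the cut are occupied. The block carries $n$ labels, so in a full state exactly one of them is on a vertical edge. Put
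$$\kappa_N=\sum_{j=1}^{n-1}E(-N,x_j).$$

\begin{theorem}\label{ends}\leavevmode
\begin{enumerate}[label=\alph*)]
\item As $N\to\infty$, the series $\Psi(\sigma^N)$ tends to $q^{E_0}e^{-\lambda}P_\lambda$.
\item Let $\sigma$ be a state on $C_{-N}$. If it is not full, then $q^{-\kappa_N}\Psi(\sigma)=O(q^{N/k})$. If it is full and $\sigma_b=V(0,v)$ is its vertical edge in the block, then
$$q^{-\kappa_N}\Psi(\sigma)=q^{E(v,b)}\prod_{j\ge1}\zeta(x_j-b)+O(q^{N/k}).$$
\end{enumerate}
\end{theorem}

\part{Proofs}\label{part2}

\section{Proof of Theorem~\ref{local}}

All the algebra we need is contained in the next lemma. It is a form of a classical partial fraction expansion (compare~\cite[Chapter III, Sections 1 and 2]{mac}).

\begin{lemma}\label{pf}
Let $Z(X)=\frac{1-tX}{1-X}$, let $X_1,\ldots,X_m$ be indeterminates and $\rho_b=1/Z(X_b)$. Then
\begin{align}
\sum_b(1-\rho_b)\prod_{c\ne b}\rho_c\,Z(X_c/X_b)&=1-\rho_1\cdots\rho_m,\label{pf1}\\
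\sum_b(1-t\rho_b)\prod_{c\ne b}Z(X_b/X_c)&=1-t^m\rho_1\cdots\rho_m,\label{pf2}\\
\sum_{w\in\mathfrak S_m}\prod_{b<c}Z(X_{w(c)}/X_{w(b)})&=[m]!.\label{pf3}
\end{align}
\end{lemma}
\begin{proof}
We have
$$\sum_b\bigl(Z(zX_b)-1\bigr)\prod_{c\ne b}Z(X_c/X_b)=\prod_bZ(zX_b)-1,$$
since as functions of $z$ both sides vanish at $0$, are bounded at infinity and have the same simple poles and residues. Setting $z=1$ and multiplying by $\rho_1\cdots\rho_m$ gives~(\ref{pf1}). Setting $z=1$ and replacing each $X_b$ with $1/(tX_b)$, which turns $Z(X_b)$ into $t\rho_b$, gives~(\ref{pf2}). Letting $z\to\infty$ gives $\sum_b\prod_{c\neq b}Z(X_c/X_b)=\frac{1-t^m}{1-t}$, and~(\ref{pf3}) follows by induction if the terms are grouped by $w(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The labels in $B$ are consecutive and distinct modulo $n$. Choose a window containing $B$. The permutations of $B$, extended periodically, form a parabolic subgroup $\mathfrak S_m\subset W$, which permutes the positive roots other than the $\gamma_c-\gamma_b$ with $b<c$ in $B$. Split the sum~(\ref{Psi}) into the cosets $w\mathfrak S_m$. On a coset, the quotient of $\Delta(\eta)$ by the factors $\zeta(\eta_c-\eta_b)$ with $b<c$ in $B$ is constant, and so are the factors $f_{\sigma_b}(\eta_b)$ for the labels of the window outside $B$. These factors, as well as the factorials of the edges not involved in the push, are common to $\sigma$, $\sigma^\downarrow$ and $\sigma^\leftarrow$. It is therefore enough to compare the finite sums
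$$\langle f_1,\ldots,f_m\rangle=\sum_{w\in\mathfrak S_m}\prod_bf_b(y_{w(b)})\prod_{b<c}\zeta(y_{w(c)}-y_{w(b)}),$$
where $y_1,\ldots,y_m$ are the values of $\eta$ on $B$.

Let $U$, $D$ and $L$ be the functions of the upper, lower and left edges at $(i,v)$. By definition,
$$D(y)=\rho(y-x_i)U(y),\qquad L=U-D.$$
The function of the right edge is $q^{\varepsilon(i,v+1)}R$ with $R=U-tD$. Indeed,
$$E(v+1,y)-E(v,y)=\varepsilon(i,v+1)+x_i-y\quad\text{and}\quad q^{-r}(1-\rho(r))=1-t\rho(r).$$

Write $\mathbf U=\prod_bU(y_b)$ and $\mathbf D=\prod_bD(y_b)$, and use Lemma~\ref{pf} with $X_b=q^{y_b-x_i}$. (No denominator vanishes, since the $y_b$ are distinct and $\rho_b=\rho(y_b-x_i)$.) By~(\ref{pf3}),
$$\frac{\langle U,\ldots,U\rangle}{[m]!}=\mathbf U,\qquad\frac{\langle D,\ldots,D\rangle}{[m]!}=\mathbf D.$$
Next, group the terms by the argument of $L$ or $R$, sum over the other $m-1$ variables by~(\ref{pf3}), and apply~(\ref{pf1}) or~(\ref{pf2}):
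\begin{align*}
\frac{\langle L,D,\ldots,D\rangle}{[m-1]!}&=\sum_bL(y_b)\prod_{c\ne b}D(y_c)\zeta(y_c-y_b)=\mathbf U-\mathbf D,\\
\frac{\langle U,\ldots,U,R\rangle}{[m-1]!}&=\sum_bR(y_b)\prod_{c\ne b}U(y_c)\zeta(y_b-y_c)=\mathbf U-t^m\mathbf D.
\end{align*}
So $\sigma^\downarrow$ contributes $\mathbf D$ and $\sigma^\leftarrow$ contributes $\mathbf U-\mathbf D$, and the two cases of the theorem read
$$\mathbf U=\mathbf D+(\mathbf U-\mathbf D),\qquad\mathbf U-t^m\mathbf D=(1-t^m)\mathbf D+(\mathbf U-\mathbf D).$$
Both are true.
\end{proof}

\section{Proof of Theorem~\ref{ends}}

In both parts we take for the window the $n$ labels lying on the block of the cut.

\begin{proof}[Proof of part a)]
By~(\ref{stab}) we have $[\sigma^N]!=W_\lambda(t)$. Hence the term of $\Psi(\sigma^N)$ indexed by $\eta$ is the corresponding term of~(\ref{Pgauss}) multiplied by $\prod g_0(\eta_b)$, the product being over the $b$ with $N-k\le\nu_b<N$. This multiplier is always $O(q^0)$. For fixed $\eta$ it tends to $1$ as $N\to\infty$, because these $b$, and with them the $\eta_b$, tend to $+\infty$. Only finitely many terms of~(\ref{Pgauss}) have order below a given bound, so the claim follows.
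\end{proof}

\begin{proof}[Proof of part b)]
Consider a nonzero term of $\Psi(\sigma)$. The values of $\eta$ on the window represent each of the classes of $0,x_1,\ldots,x_{n-1}$ modulo $\Z$ once. The functions of all edges in the block contain the factor $g_0$, so they vanish at $x_l$ for $l\le0$. Consequently, for $1\le j\le n-1$ the class of $x_j$ is represented by some $y=x_j+d$ with $d\ge0$. The edge at which this $y$ is substituted is a $V(0,-N-d')$ with $d'>0$ or an $H(i,-N)$, in which case we put $d'=0$. Its function has order at least
$$E(-N-d',y)=\frac{(N+kx_j+kd+d')^2}{2k}\ge E(-N,x_j)+(kd+d')\frac Nk.$$
The other factors have nonnegative order. The term is therefore $O(q^{\kappa_N+N/k})$ unless $d=d'=0$ for all $j$, that is, unless $x_1,\ldots,x_{n-1}$ are themselves substituted at the horizontal edges of the block.

In this exceptional case $\sigma$ is full, with $\sigma_b=V(0,v)$ and $\sigma_{b+i}=H(i,-N)$ for $1\le i\le n-1$, and $[\sigma]!=1$. Since $f_{H(i,-N)}(x_j)=0$ for $j<i$, we must have $\eta_{b+j}=x_j$ for $1\le j\le n-1$. The sum of $\xi$ over our window is $b+x_1+\ldots+x_{n-1}$, so exactly one element of $\mathcal O$ has these values, and for it $\eta_b=b$.

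It remains to compute this one term. Its edge functions are
$$q^{E(v,b)}g_0(b)\qquad\text{and}\qquad q^{E(-N,x_j)}g_{j-1}(x_j),\quad1\le j\le n-1,$$
where we used $g_j(x_j)=0$. Now evaluate~(\ref{Delta}) on the same window. The terms of $\eta$ preceding $\eta_b=b$ are the $x_l$ with $l\le0$ and the integers less than $b$. They produce $g_0(b)^{-1}\prod_{m\ge1}\zeta(m)$, and the last product cancels the first factor of~(\ref{Delta}). The terms preceding $\eta_{b+j}=x_j$ are the $x_l$ with $l<j$ and the integers not exceeding $b$. They produce $g_{j-1}(x_j)^{-1}\prod_{m\ge0}\zeta(x_j+m-b)$. All the $g$'s cancel, and what is left is $q^{\kappa_N+E(v,b)}\prod_{j\ge1}\zeta(x_j-b)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix $N>k$ and push $C_N$ to $C_{-N}$, applying Theorem~\ref{local} at each step. We obtain the finite sum
\begin{equation}\label{iter}
\Psi(\sigma^N)=\sum_\pi p(\pi)\,q^{\varepsilon(\pi)}\,\Psi(\sigma^\pi).
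\end{equation}
Here $\pi$ runs over all ways of continuing the paths from the state $\sigma^N$ to the cut $C_{-N}$, and $\sigma^\pi$ is the final state. The polynomial $p(\pi)$ is the product of the factors $1-t^m$ met on the way, and $\varepsilon(\pi)$ is the sum of $\varepsilon(i,v)$ over the occupied edges $H(i,v)$ with $1\le i\le n-1$ and $-N<v\le N$.

Let $\bPi^N$ be the set of those $A\in\bPi_\lambda$ for which, in the rows $1\le i\le n-1$, the edge $H(i,v)$ is empty for $v\ge N$ and occupied for $v\le-N$. By Proposition~\ref{bij} these sets increase with $N$ and exhaust $\bPi_\lambda$. A family $\pi$ with full $\sigma^\pi$ extends uniquely to the configuration of some $A\in\bPi^N$: before $C_N$ the paths run vertically, and after $C_{-N}$ one path goes left at every vertex. Each $A\in\bPi^N$ arises from exactly one such family $\pi_A$. The extension creates no factors $1-t^m$, so $p(\pi_A)=p(A)$.

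Only the powers of $q$ remain to be checked.

\begin{lemma}\label{expo}\leavevmode
\begin{enumerate}[label=\alph*)]
\item For every $\pi$ we have $\varepsilon(\pi)+\kappa_N\ge0$.
\item Let $A\in\bPi^N$, and let path $b$ cross the block of $C_{-N}$ along the edge $V(0,v)$. Then $v-kb=S_\infty$ and
$$\varepsilon(\pi_A)+\kappa_N+E(v,b)=E_0+h(\lambda-\mu_A).$$
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $\varepsilon(i,v)$ increase with $v$. Therefore the contribution of row $i$ to $\varepsilon(\pi)$ is at least the sum of $\varepsilon(i,v)$ over some initial range $-N<v\le v'$. That sum equals $E(v',x_i)-E(-N,x_i)\ge-E(-N,x_i)$, which proves a).

In b) we have $v<-N$, so the edges $H(i,v+1)$ are occupied for all $i\ge1$. If $r_{i-1,b+i-1}=v$, then the gap to the left of path $b+i$ in row $i$ would begin with $H(i,v+1)$, so it is void. By induction $r_{i,b+i}=v$ for all $i\ge0$. By~(\ref{rS}) this gives $v=S_\infty+kb$, and hence $E(v,b)=S_\infty^2/2k$.

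Consider first $A=T$. Its segments with $l\le0$ and its gaps with $l\ge1$ are void. In row $i\in[1,n-1]$, path $i$ enters in column $\nu_i$, the paths with larger labels have $l\le0$, and the remaining ones have $l\ge1$. So the occupied edges of this row are the $H(i,v')$ with $v'\le\nu_i$. Thus $T\in\bPi^N$, and telescoping gives
$$\varepsilon(\pi_T)+\kappa_N=\sum_{i=1}^{n-1}E(\nu_i,x_i)=E_0.$$

For general $A\in\bPi^N$, the configurations of $A$ and $T$ occupy the same horizontal edges outside the band between the two cuts. We may therefore compute $\varepsilon(\pi_A)-\varepsilon(\pi_T)$ by comparing the sums of $-\varepsilon$ over all empty edges modulo $\tau$. The gaps with $l\ll0$ are the same for $A$ and $T$ and are omitted. By~(\ref{gaps}), the sum of $-\varepsilon$ over gap $l$ is
$$E(S_{l-1},x_l)-E(S_l,x_l)=x_lA_l-\frac{S_l^2-S_{l-1}^2}{2k}.$$
Since $T$ has $S_\infty=0$, summing over $l$ yields
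$$\varepsilon(\pi_A)-\varepsilon(\pi_T)=\sum_lx_l(A_l-T_l)-\frac{S_\infty^2}{2k}=h(\lambda-\mu_A)-E(v,b).$$
This proves b).
\end{proof}

Substitute part b) of Theorem~\ref{ends} into~(\ref{iter}). By part a) of Lemma~\ref{expo} all the error terms remain $O(q^{N/k})$, and by part b) of the lemma we get
$$\Psi(\sigma^N)=q^{E_0}\sum_{A\in\bPi^N}p(A)\,q^{h(\lambda-\mu_A)}\prod_{j\ge1}\zeta(x_j-b)+O(q^{N/k}),$$
where $b=b(A,N)$ satisfies $kb<-N-S_\infty$.

Now let $N\to\infty$. The left side tends to $q^{E_0}e^{-\lambda}P_\lambda$ by part a) of Theorem~\ref{ends}. On the right the product over $j$ has order zero, and for fixed $A$ it tends to $1$ because $b\to-\infty$. By Proposition~\ref{finite} only finitely many $A$ contribute below any given order. Hence
$$e^{-\lambda}P_\lambda=\sum_{A\in\bPi_\lambda}p(A)\,q^{h(\lambda-\mu_A)},$$
which is Theorem~\ref{main}.\qed

\end{document}
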